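# COHERENT and CMS constraints on $Z'$ in the 331$\beta$ model: no allowed mass for $\beta=-\sqrt3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** COHERENT data have been used to derive $m_{Z'}\geq1.4$ TeV in the 331$\beta$ model with $\beta=-\sqrt3$, and resonance searches give 5 TeV. I compute the nuclear weak charge with $Z$–$Z'$ mixing included exactly. Its correction is never negative, and it vanishes at one end of the range of the vacuum expectation value (VEV) ratio. I then obtain a bound independent of this ratio from the deficit that the $Z'$ causes in the LHC dilepton spectrum. At tree level in the new fields, and under stated conditions on the Standard Model spectrum, the CMS Run 2 yields exclude heavy charged gauge boson masses up to 4.0 TeV at 95% confidence level (CL). With the $Z$-pole mixing angle, this mass corresponds to $m_{Z'}\simeq14.8$ TeV. The Landau pole forbids larger charged gauge boson masses, so the $\beta=-\sqrt3$ model is excluded for every $Z'$ mass.

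## I. Introduction

Coherent elastic neutrino-nucleus scattering (CE$\nu$NS) measures the weak charge of a nucleus [1]. Its cross section on germanium is now known to be $1.00\pm0.14$ times the Standard Model (SM) value [2]. The process is therefore a probe of the $Z'$ boson of the 3-3-1 models [3], whose versions are labelled by a parameter $\beta$ in the charge operator.

Binh, Hue, Binh, Soa and Long [4] studied CE$\nu$NS for arbitrary $\beta$. Their main result is $m_{Z'}\geq1.4$ TeV at 90% CL for $\beta=-\sqrt3$. For $|\beta|=\sqrt3$ they project a reach of 2–3.1 TeV with further detectors. Other work has given the following constraints:

- The weak charges of cesium and the proton give bounds of a few TeV or less [5].
- $Z$-pole fits with $|\beta|=\sqrt3$ reach between 4 and 9 TeV, depending on the VEV ratio [6].
- The $\beta=-\sqrt3$ model with $m_{Z'}\approx7$ TeV was proposed to explain $b\to s\mu\mu$ data [7]. Its difficulties with the Landau pole were stressed in [8].
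- A recast of LHC dilepton resonance searches excludes $m_{Z'}<5$ TeV for $\beta=\pm\sqrt3$ [9]. A later analysis finds 6.4–7.3 TeV for another lepton embedding. It regards the present embedding as strongly coupled and gives no limit for it [10].
- For $|\beta|=\sqrt3$, the scale of $SU(3)_L$ breaking cannot exceed about 4 TeV [11]. This does not bound $m_{Z'}$, which grows without limit as that scale is approached.

These results leave a window in which the $Z'$ is too heavy and too broad for a resonance search. This paper closes the window for $\beta=-\sqrt3$. The interaction that raises the CE$\nu$NS rate lowers the Drell–Yan rate, by about 30% at dilepton masses far below $m_{Z'}$. Interference of this kind is a known probe of heavy vector bosons [12, 13]. What is new here is an analytic lower bound on the deficit, valid for any VEV ratio and any set of open $Z'$ decay channels, and the exclusion that follows from it.

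Section II describes the model. Section III treats CE$\nu$NS, and Sec. IV treats lepton pair production. Section V compares both with data, and Sec. VI concludes. All numbers are evaluated by hand from the formulas shown.

## II. The model 331$\beta$

The field content is that of [4]. The gauge group is $SU(3)_c\times SU(3)_L\times U(1)_X$, with

$$Q=T_3+Y,\qquad Y=\beta T_8+X. \tag{1}$$

The left-handed leptons and the third quark family are antitriplets. The first two quark families are triplets, and all right-handed fermions are singlets. Quark mixing corrects the diagonal couplings at order $\tilde s_{13}^2\lesssim10^{-3}$ [4] and is neglected.

The scalar triplets $\chi,\rho,\eta$ have VEVs $\omega/\sqrt2$, $v/\sqrt2$, $u/\sqrt2$. Define

$$v_0^2=u^2+v^2,\qquad a=\frac{u^2-v^2}{v_0^2},\qquad M=\frac{g\omega}{2},\qquad \tau=\tan^2\theta_W. \tag{2}$$

Up to electroweak corrections, $M$ is the common mass of the heavy charged gauge bosons.

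The gauge couplings obey $g_Y^{-2}=\beta^2g^{-2}+6g_X^{-2}$. The $Z'$ couples to $g(T_8-\beta\tau Y)/\sqrt{1-\beta^2\tau}$, and

$$m_{Z'}^2=\frac{4M^2}{3(1-\beta^2\tau)}. \tag{3}$$

For $\beta=-\sqrt3$ the coupling is $g\zeta/\sqrt{12(1-3\tau)}$, where $\zeta=2\sqrt3\,T_8+6\tau Y$ is given in Table I. The $Z$-pole value $\tau=0.3008$ gives $m_{Z'}=3.69\,M$.

**Table I.** Charges of the leptons and the first two quark families for $\beta=-\sqrt3$.

| | $q_L$ | $u_R$ | $d_R$ | $\ell_L$ | $e_R$ |
|---|---|---|---|---|---|
| $Y$ | $1/6$ | $2/3$ | $-1/3$ | $-1/2$ | $-1$ |
| $\zeta$ | $1+\tau$ | $4\tau$ | $-2\tau$ | $-(1+3\tau)$ | $-6\tau$ |

The matching is made at the scale $\mu=M$, where $g_X^2>0$ requires $\tau<1/3$. Apart from a second Higgs doublet, all new fields that can lie below $M$ are $SU(2)_L$ singlets, and these only speed up the growth of $\tau$. The slowest one-loop running is therefore that of two Higgs doublets. With $\alpha^{-1}(m_Z)=127.95$ and $s_W^2(m_Z)=0.23122$,

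$$\frac{29.585+3t}{98.365-7t}\leq\tau(M)<\frac13,\qquad t=\frac1{2\pi}\ln\frac{M}{m_Z}. \tag{4}$$

Hence $\tau\geq0.32$ for $M\geq0.9$ TeV and $\tau\geq0.328$ for $M\geq2.4$ TeV. Equation (4) also requires $16t<9.61$, which is the known ceiling [11]

$$M<4.0\ \text{TeV}. \tag{5}$$

## III. Coherent elastic neutrino-nucleus scattering

At zero momentum transfer the neutral gauge bosons can be eliminated without diagonalizing their mass matrix, as in [14]. Let

$$C=g_XX_\mu/\sqrt6,\qquad U_3=gW^3_\mu-C,\qquad U_8=gW^8_\mu-\beta C.$$

The photon field satisfies $eA_\mu=C+s_W^2(U_3+\beta U_8)$. With $\tilde U=U_3+aU_8/\sqrt3$, the neutral part of the covariant derivative is $eA_\mu Q+\tilde Uq+U_8q'$, where

$$q=T_3-s_W^2Q,\qquad q'=T_8-\beta s_W^2Q-\frac{a}{\sqrt3}\,q. \tag{6}$$

The mass term is

$$\frac{u^2}{8}\Big(U_3+\frac{U_8}{\sqrt3}\Big)^2+\frac{v^2}{8}\Big(U_3-\frac{U_8}{\sqrt3}\Big)^2+\frac{\omega^2}{6}U_8^2=\frac{v_0^2}{8}\tilde U^2+\frac{\Omega^2}{6}U_8^2,$$

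with $\Omega^2=\omega^2+u^2v^2/v_0^2$. Eliminating $\tilde U$ and $U_8$ gives

$$\mathcal L_{\rm eff}=-\frac{2}{v_0^2}J_q^2-\frac{3}{2\Omega^2}J_{q'}^2. \tag{7}$$

The neutrino has $q=1/2$ and $q'=-(1+a)/(2\sqrt3)$. A nucleus with $A=Z+N$ and SM weak charge $\mathcal Q_W=N-(1-4s_W^2)Z$ has the vector charges

$$q_V=-\frac{\mathcal Q_W}{4},\qquad q'_V=\frac{3A+a\mathcal Q_W-4\sqrt3\beta s_W^2Z}{4\sqrt3}.$$

The cross section thus has the SM form, with $\mathcal Q_W$ replaced by

$$\mathcal Q_W^{331\beta}=\mathcal Q_W+\frac{v_0^2}{4\Omega^2}(1+a)\left[3A+a\mathcal Q_W-4\sqrt3\,\beta s_W^2Z\right]. \tag{8}$$

This is exact at tree level. The inputs are $\alpha$, $G_F$ and $m_W$, which fix $s_W^2$ and $v_0$ as in the SM. Three properties follow.

1. **The result of [4] is a special case.** The mixing vanishes at $a=-\sqrt3\beta\tau$ [15]. There Eq. (8) agrees, to order $v_0^2/\omega^2$, with the analytic couplings of [4].
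2. **The correction is never negative.** For $|\beta|\leq\sqrt3$ and $|a|\leq1$, the bracket is at least $2N+2(1-4s_W^2)Z>0$. This differs from the numerical finding of [4] that the sign of the correction follows that of $\beta$.
3. **The correction vanishes as $a\to-1$**, for every nucleus and every $\beta$. The same suppression of the neutrino coupling appears in the rare-decay results of [15].

By the last property, CE$\nu$NS alone cannot bound $m_{Z'}$ for all VEV ratios.

## IV. Lepton pair production

From here on $\beta=-\sqrt3$, and the couplings are evaluated at $\mu=M$.

### Helicity amplitudes

Let $s=m_{\ell\ell}^2\gg m_Z^2$. The helicity amplitudes for $q\bar q\to\ell^+\ell^-$ are proportional to

$$T_3^qT_3^\ell+\tau Y_qY_\ell-\frac{\zeta_q\zeta_\ell}{16}\,z,\qquad \frac1z=\frac{M^2}{s}-\delta-i\epsilon, \tag{9}$$

where

$$\delta=\frac34(1-3\tau),\qquad \epsilon=\frac{g^2}{384\pi}\sum\zeta^2. \tag{10}$$

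Equation (9) follows from Eq. (3) and the propagator $(s-m_{Z'}^2+is\Gamma/m_{Z'})^{-1}$, with no contact approximation. The VEV ratio enters only at relative order $m_Z^2/s$. The amplitude stays finite as $g_X\to\infty$.

The sum in Eq. (10) runs over the Weyl fermions that can be pair produced at $s$, and over complex scalars with weight $1/2$. It is largest at $\tau=1/3$ with all channels open. The SM fermions then give 80, the exotic fermions 160, and the scalars 12, including the Goldstone modes. Since $g^2<0.43$, we have $\epsilon<0.1$ for any exotic spectrum.

If the event selection is symmetric between $\ell^+$ and $\ell^-$, the four helicity combinations have equal acceptance. Their squared amplitudes add up to

$$B_q-\frac{I_q}{8}\,\mathrm{Re}\,z+\frac{K_q}{256}|z|^2. \tag{11}$$

Table I gives

$$\begin{aligned}
144B_u&=9+6\tau+85\tau^2, & 144B_d&=9-6\tau+25\tau^2,\\
12I_u&=3+13\tau+41\tau^2+255\tau^3, & 12I_d&=-3-11\tau+11\tau^2+75\tau^3,\\
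K_u&=(1+2\tau+17\tau^2)K_\ell, & K_d&=(1+2\tau+5\tau^2)K_\ell,
\end{aligned} \tag{12}$$

with $K_\ell=1+6\tau+45\tau^2$.

Let $R_q$ be expression (11) divided by $B_q$. Let $r(s)$ be the ratio of the accepted down-type and up-type parton luminosities. The $q\bar q$ rate relative to the SM is

$$R(s)=\frac{B_uR_u+rB_dR_d}{B_u+rB_d}. \tag{13}$$

The overall luminosity and the common QCD correction cancel in this ratio.

### Lower bound on the deficit

Take $0.32\leq\tau\leq1/3$, $\mathrm{Re}\,z\geq0$ and $r\leq0.7$. In this range $I_d<0<I_u$, and

$$144\,(K_dB_u-K_uB_d)=12\tau(1-2\tau+21\tau^2)K_\ell>0.$$

Hence $R_d\geq R_u$, and $R$ is largest at $r=0.7$. Write $B=B_u+0.7B_d$, and likewise for $I$ and $K$. Then

$$1-R\geq\lambda\left(\mathrm{Re}\,z-k|z|^2\right),\qquad \lambda=\frac{I}{8B},\qquad k=\frac{K}{32I}, \tag{14}$$

where

$$\begin{aligned}
144B&=15.3+1.8\tau+102.5\tau^2,\\
12I&=0.9+5.3\tau+48.7\tau^2+307.5\tau^3,\\
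K&=1.7+13.6\tau+117.4\tau^2+276\tau^3+922.5\tau^4.
\end{aligned}$$

On this range of $\tau$, the logarithmic derivatives of $B$, $I$ and $K$ with respect to $\ln\tau$ are below 0.9, between 2.3 and 2.5, and above 2.5, respectively. Both $\lambda$ and $k$ therefore increase with $\tau$. Evaluating them at $\tau=0.32$, $0.328$ and $1/3$ gives

$$k<0.79,\qquad \lambda>1\ \ (\tau\geq0.32),\qquad \lambda>1.04\ \ (\tau\geq0.328). \tag{15}$$

Now put $x=s/M^2$ and $w=1/x-\delta>0$. Since $(w-0.79)/w^4\leq0.214$ and $\epsilon<0.1$,

$$\mathrm{Re}\,z-0.79|z|^2=\frac{w-0.79}{w^2+\epsilon^2}\geq\frac{w-0.79}{w^2}-0.0022.$$

With $P=(1-\delta x)^{-1}$ one has the identity

$$\frac{w-0.79}{w^2}=x-P(0.79P-\delta)\,x^2.$$

The coefficient $P(0.79P-\delta)$ increases with $x$, and for $x\geq1$ it also increases with $\delta$. It follows that

$$\boxed{\,1-R(s)\geq\lambda\left(x-c\,x^2-0.0022\right)\,} \tag{16}$$

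with

$$c=0.81\quad(x\leq1,\ \delta\leq0.03),\qquad c=0.84\quad(x\leq2.78,\ \delta\leq0.012). \tag{17}$$

The $q\bar q$ rate thus falls by at least 30% near $m_{\ell\ell}=0.8M$. The position of this dip is set by $M$, however heavy the $Z'$ is, and Eq. (5) keeps it within reach of the LHC.

## V. Numerical results

### COHERENT constraint

For germanium take $Z=32$, $N=40.7$ and $s_W^2=0.2386$. For $\omega\gg v_0$, Eq. (8) becomes

$$\frac{\Delta\mathcal Q_W}{\mathcal Q_W}=\frac{m_W^2}{4M^2}(1+a)(7.9+a). \tag{18}$$

The measurement [2], treated as Gaussian, gives $\Delta\mathcal Q_W/\mathcal Q_W<0.109$ at 90% CL. With $m_{Z'}=3.69M$, the bound on $m_{Z'}$ is 1.9 TeV at $a=1$ and 1.3 TeV at $a=0$. It disappears as $a\to-1$.

### CMS data and assumptions

Table II lists the CMS Run 2 yields [16]. I add the two lepton channels. I also add their uncertainties linearly, which gives the largest total error for any correlation.

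No event was observed above 4 TeV, so bin D is closed there. The fraction of an event expected above 4 TeV is neglected.

**Table II.** Yields from [16], written as $ee+\mu\mu$, and the assumed moment bounds in TeV$^2$. The yields and the absence of events above 4 TeV are quoted from memory and have not been rechecked against the printed source.

| Bin | $m_{\ell\ell}$ (TeV) | Observed $n$ | SM total $N_0$ | Error on $N_0$ | Drell–Yan $N^{\rm DY}$ | $\bar s$ | $\tilde s$ |
|---|---|---|---|---|---|---|---|
| A | 0.6–0.9 | 3756+5501 | 3660+5610 | 190+337 | 2800+4170 | 0.475 | 0.555 |
| B | 0.9–1.3 | 704+996 | 696+1050 | 47+65 | 590+863 | 1.05 | 1.20 |
| C | 1.3–1.8 | 135+183 | 131+195 | 12+13 | 118+169 | 2.15 | 2.39 |
| D | above 1.8 | 44+42 | 29.2+44.3 | 3.6+3.4 | 26.8+38.7 | 4.29 | 5.89 |

The analysis assumes three properties of the SM prediction.

**(i) The luminosity ratio satisfies $r\leq0.7$.** The luminosities tabulated in [17] give $r=0.65$ at $m_{\ell\ell}=0.75$ TeV. They give $r=0.60$ at the momentum fractions corresponding to 1.2 TeV. The ratio decreases with mass because $d/u$ falls at large momentum fraction.

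**(ii) At least 90% of $N^{\rm DY}$ in each bin comes from $q\bar q$ annihilation.** CMS includes $\gamma\gamma\to\ell\ell$ in this entry, and the $Z'$ does not affect that process. With the photon density of [18] it contributes several percent.

**(iii) The SM $q\bar q$ spectrum in each bin has $\langle s\rangle\geq\bar s$ and $\langle s^2\rangle/\langle s\rangle\leq\tilde s$.** Both moments decrease when the spectrum steepens. The values in Table II come from $dN/d\ln m\propto m^{-p}$:

- For $\bar s$, I take $p=6$ in bins A–C and $p=8$ in bin D.
- For $\tilde s$, I take $p=2$ in bins A–C and $p=5$ in bin D.

Any spectrum whose local slope lies between these values satisfies (iii). For comparison, the cumulative Drell–Yan yields in Table II have slopes 3.9, 4.4 and 5.2 across A, B and C. This trend points to a slope of 6–7 in D.

The new particles are included at tree level only, and leptons from cascade decays of exotic states are not counted. In the ratio $R$, I neglect electroweak loops, mass resolution, terms of order $m_Z^2/s$, and $b\bar b$ annihilation, which is below 1% of the rate.

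### Test statistic

As in [4], a nuisance parameter describes the normalization. For a predicted yield $N$,

$$\chi^2(N)=\min_\nu\left[2\Big(\nu-n+n\ln\frac n\nu\Big)+\frac{(\nu-N)^2}{V}\right],\qquad V=\sigma^2N^2, \tag{19}$$

where $\sigma$ is the relative error on $N_0$. The minimum is at the positive root of $\nu^2+(V-N)\nu-nV=0$. For $N<n$, $\chi^2$ increases as $N$ decreases.

A point is excluded at 95% (90%) CL if

$$\Delta\chi^2=\chi^2(N)-\chi^2(N_0)>3.84\ (2.71).$$

Subtracting the SM value is more conservative than subtracting the minimum. Each $M$ is tested with a single count, chosen according to the position of the dip, so there is no trials factor.

### The range $M\leq0.9$ TeV

Here bin D would show a large excess. For $0.30\leq\tau\leq1/3$ we have $\delta\leq0.075$, and in this bin $M^2/s\leq0.25$. Therefore

$$|z|\geq(0.25^2+0.1^2)^{-1/2}>3.7.$$

Equation (12) gives $K_q/B_q>167$ for both quark types. By the triangle inequality,

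$$R\geq\left(\frac{3.7\sqrt{167}}{16}-1\right)^2>3.9.$$

More than 200 events are predicted where 86 are observed, which gives $\Delta\chi^2>26$.

### The range $M\geq0.9$ TeV

Averaging Eq. (16) over each bin and using (ii) and (iii) gives

$$N\leq N_0-0.9\,\lambda\sum_iN_i^{\rm DY}\Phi_i,\qquad \Phi_i=\frac{\bar s_i}{M^2}\Big(1-\frac{c\,\tilde s_i}{M^2}\Big)-0.0022, \tag{20}$$

provided each $\Phi_i\geq0$. The function $\Phi_i$ is concave in $1/M^2$. On any interval of $M$, it is therefore enough to check the two endpoints.

Table III does this. By Eqs. (4) and (15), one may take $\lambda=1$ in the first three rows and $\lambda=1.04$ in the others. Bins A–C are used only where $x\leq1$, so $c=0.81$ for them. Bin D is used only for $M\geq2.4$ TeV, where $x\leq2.78$ and $\delta\leq0.012$, so $c=0.84$.

**Table III.** Bounds valid throughout each interval of $M$.

| $M$ (TeV) | Bins | $\Phi$ at the endpoints | $n$ | $N\leq$ | $\chi^2(N_0)$ | $\Delta\chi^2\geq$ |
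|---|---|---|---|---|---|---|
| 0.9–1.4 | A | 0.258, 0.184 | 9257 | 8116 | 0.00 | 5.8 |
| 1.4–1.9 | B | 0.267, 0.210 | 1700 | 1472 | 0.15 | 4.7 |
| 1.9–2.4 | C | 0.273, 0.245 | 318 | 262.8 | 0.07 | 4.2 |
| 2.4–2.9 | C+D | C: 0.245, 0.194; D: 0.102, 0.207 | 404 | 334.7 | 0.01 | 4.3 |
| 2.9–4.0 | D | 0.207, 0.183 | 86 | 62.3 | 1.20 | 3.88 |
| 4.0–4.7 | D | 0.183, 0.148 | 86 | 64.5 | 1.20 | 2.8 |

For example, at $M=4$ TeV the deficit in bin D is at least $0.9\times1.04\times65.5\times0.183=11.2$ events. For $N=62.3$ one finds $V=35.2$, $\nu=70.21$ and $\chi^2=5.089$. The SM value is $1.204$.

The first five rows and the previous subsection give the main result:

$$\boxed{\ \beta=-\sqrt3:\quad\text{every } M\leq4.0\ \text{TeV is excluded at 95\% CL.}\ } \tag{21}$$

By Eq. (5), no other value of $M$ is available, so **no value of $m_{Z'}$ is allowed**.

The last row of Table III applies if two-loop or threshold effects raise the ceiling (5) while leaving $\tau\geq0.328$. It extends the exclusion to $M=4.7$ TeV at the 90% CL used in [4].

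Earlier limits are usually quoted with the $Z$-pole mixing angle. In that convention, $M=4.0$ and $4.7$ TeV correspond to $m_{Z'}\simeq14.8$ and $17.3$ TeV.

### Stability of the result

The entries of Table III combine the least favorable cases of (i)–(iii). More central inputs are $r=0.6$, a 5% photon fraction and $p=6$ in bin D. At $M=4$ TeV these give a deficit of 15 events and $\Delta\chi^2\approx6$. Conversely, if neglected corrections reduced every deficit in Table III by a further 10%, the whole range $M\leq4.0$ TeV would still be excluded at 90% CL.

The interval $2.9$–$4.0$ TeV benefits from the upward fluctuation in bin D, where 86 events were seen and 73.5 expected. The exclusion up to $M=2.9$ TeV, or $m_{Z'}\simeq10.7$ TeV in the $Z$-pole convention, uses only counts close to their SM expectation.

There is also a check that does not use Table II. CMS has recently fitted the oblique parameter $\mathcal Y$ to the dilepton tails [19], and Ref. [20] quotes the CMS limit as $\mathcal Y<3.5\times10^{-4}$. This parameter multiplies the hypercharge term of Eq. (9) by $1-\mathcal Ys/m_W^2$. Matching the term linear in $s$ at $\tau=1/3$ and $r=0.7$ gives $\mathcal Y_{\rm eff}=1.25\,m_W^2/M^2$, and hence $M\gtrsim4.8$ TeV. This is only an estimate, since the angular distributions and quadratic terms differ, but it agrees with Eq. (21).

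## VI. Conclusion

With $Z$–$Z'$ mixing included, the correction to the nuclear weak charge in the 331$\beta$ model is non-negative and proportional to $1+a$. For $\beta=-\sqrt3$, the COHERENT germanium measurement bounds $m_{Z'}$ by at most 1.9 TeV, and it gives no bound as $a\to-1$.

The Drell–Yan deficit has no such blind spot. At tree level in the new fields and under conditions (i)–(iii), the CMS yields exclude at 95% CL the whole range of $M$ allowed by the one-loop Landau pole. The bound $m_{Z'}\geq1.4$ TeV of [4] and the 5 TeV collider bound of [9] are thereby replaced by an exclusion of the $\beta=-\sqrt3$ model for all $Z'$ masses. At $M=4$ TeV, Eq. (18) limits the CE$\nu$NS excess to less than 0.4%, far below the present precision.

The argument does not exclude $\beta=+\sqrt3$ or the minimal model, where the left-handed leptons nearly decouple from the $Z'$. It also does not cover smaller $|\beta|$, or extensions whose additional matter delays the Landau pole [21].
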